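# The fermionic matrix model with many flavours: the exact range of the Dai–Ismail–Wang formula and the asymptotics of its determinant

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

Let $q=e^{-g}\in(0,1)$ and $L,N\ge1$. Write $(q)_n=(q;q)_n$ and $G_L=\prod_{j<L}j!$. The monic Stieltjes–Wigert polynomials are
$$S_n(z)=(-1)^nq^{-n^2-n/2}\sum_k\binom nk_q q^{k^2+k/2}(-z)^k.$$
Tierz [T] showed that the partition function of the Anninos–Silva model [AS] is an elementary factor times
$$\widehat Z_{L\times N}=\frac{(-1)^{LN}}{G_L}\det\big(S^{(i)}_{N+j}(-q^{-N-L/2})\big)_{i,j=0}^{L-1}.$$
At temperature $\tilde\gamma$ one has $g=1/(2\tilde\gamma L)$, so $q\to1$ when $L$ grows. We put $T=gL/4=1/(8\tilde\gamma)$.

### Previous results

Let $\alpha=2\lfloor N/2\rfloor-N$ and $k^{\underline i}=k(k-1)\cdots(k-i+1)$. Define
$$R_{ij}=\sum_{k\in\mathbb Z}k^{\underline i}q^{k^2+k(\alpha-j-(L-1)/2)}\qquad(0\le i,j<L),$$
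$$Z=q^{5LN^2/4+L^2N/2}\,\widehat Z_{L\times N},\qquad \mathcal A=\frac{q^{L(L-\alpha-1)^2/4}}{(q)_\infty^LG_L}\det R .$$
Dai, Ismail and Wang [DIW, Theorem 1.1] proved that $Z\sim\mathcal A$ as $N\to\infty$ **with $L$ and $q$ fixed**. They evaluated $\det R$ for $L\le2$ and expressed the belief that it has a simple closed form for every $L$.

For $L=1$, asymptotics with $q\to1$ are also known; see for example [Z]. García-García and Tierz [GT] gave character expansions and large-$N$ formulas for related models. For $L\asymp N$, Sempé and Silva [SS] found the eigenvalue distribution by the saddle-point method. They found a third-order transition and computed the critical curve numerically. I know of no earlier formula for $\widehat Z_{L\times N}$ with relative error $o(1)$ as $L,N\to\infty$.

### New results

The first theorem removes both restrictions in [DIW] and determines exactly when their formula holds.

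**Theorem 1.** Let $\eta=q^{(N+1)/2}(1-q^L)/(1-q)^2$. There is an absolute constant $C$ such that, for all $L,N,q$,
$$1-C\eta\le Z/\mathcal A\le e^{-\sqrt q\,\eta}.$$
Along any sequence of triples $(L,N,q)$, we have $Z\sim\mathcal A$ if and only if $\eta\to0$.

For fixed $q$, the relative error therefore has exact order $q^{N/2}$, uniformly in $L$.

Next we treat the determinant. Put $p=e^{-\pi^2/g}$ and $\omega=(-1)^Ni^{1-L}$. For $|w|<1$ let
$$\xi=\omega\Big(\frac{1+w}{1-w}\Big)^{2\pi i/g},\qquad \Phi_0(w)=\sum_{n\text{ even}}p^{n^2}\xi^n,\qquad \Phi_1(w)=\sum_{n\text{ odd}}p^{n^2}\xi^n .$$
The theta constant $\Phi_0(0)$ is positive. Write $\Phi_1/\Phi_0=\sum c_kw^k$, with $c_k=0$ for $k<0$.

**Theorem 2.** For all $L,N,q$,
$$\mathcal A=2^{-\binom L2}q^{-L(L^2-1)/48}\Big(\frac{\sqrt{\pi/g}}{(q)_\infty}\Big)^LF,\qquad F=\Phi_0(0)^L\det(\delta_{jk}+c_{L-1-j-k})_{j,k=0}^{L-1}.$$

Set $L_*=2\pi/g$, $\varepsilon=(g/\pi)^{1/3}$ and $s=\varepsilon(L_*-L)$. Let $F_{\rm TW}$ be the GUE Tracy–Widom distribution function and $K$ the complete elliptic integral of the first kind. Define $k(\tau)=0$ for $\tau\le\pi/2$, and $K(k(\tau))=\tau$ for $\tau>\pi/2$.

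**Theorem 3.**

(a) If $g\le1$, $s\ge0$ and $L^2e^{-\frac23s^{3/2}}\le1$, then $F=1+O(L^2e^{-\frac23s^{3/2}})$.

(b) If $g\to0$ and $s\to s_0\in(-\infty,+\infty]$, then $F\to F_{\rm TW}(s_0)$.

(c) If $g\to0$ and $T\to T_0\in(0,\infty)$, then
$$g^2\log F\to4\int_0^{T_0}(T_0-\tau)\log(1-k(\tau)^2)\,d\tau .$$

(d) If $gL\ge1$ and $\vartheta=\sum_{c\in\mathbb Z+N/2}q^{Lc^2}$, then
$$1\le\frac{\mathcal A}{\vartheta}\prod_{j=1}^L(q^j;q)_\infty\le1+4\big[(1-e^{-T})^{-2L^2}-1\big].$$

The limit in (c) vanishes for $T_0\le\pi/2$. Just above that point it is asymptotic to $-\frac{16}{3\pi}(T_0-\frac\pi2)^3$. So there is a third-order transition at $\tilde\gamma=1/(4\pi)$.

**Corollary 4.**

(i) Fix $q$ and let $L,N\to\infty$ at arbitrary rates. Let $\mathcal M=\prod_{n\ge1}(1-q^n)^{-n}$ be MacMahon's function. Then $Z\sim\mathcal M$ for even $N$, and $Z\sim2q^{L/4}\mathcal M$ for odd $N$.

(ii) Fix $\tilde\gamma$ and let $L\to\infty$. Then $Z\sim\mathcal A$ if and only if $N/L-8\tilde\gamma\log L\to+\infty$. If this holds and $\tilde\gamma>1/(4\pi)$, then
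$$Z\sim2^{-L^2/2}\exp\Big(\frac{\pi^2L}{6g}+\frac{gL(L^2-3)}{48}\Big).$$
At $\tilde\gamma=1/(4\pi)$ the right side acquires the factor $F_{\rm TW}(0)$.

(iii) For every $\delta>0$, all large $L$ and either parity of $N$, the function $\det R$ has a complex zero $g$ with $|gL-2\pi|<\delta$. So for large $L$ it is not a product or quotient of functions holomorphic and zero-free in $\operatorname{Re}g>0$. Such functions include powers of $q$ and the symbols $(\pm q^a;q^b)_n$ with $a,b>0$, $n\le\infty$.

Part (iii) rules out a closed form of product type. It does not rule out sums of products.

By (ii), the formula of [DIW] fails when $N\asymp L$ at fixed temperature. The last theorem replaces it in that regime. Fix $t,\tau>0$ with $\tau/t$ rational, and let $N,L\to\infty$ with
$$gN=t,\qquad g(L-1)=4\tau .$$
Put $t_c=0$ for $\tau\le1$ and $t_c=\infty$ for $\tau\ge\pi/2$. In between, the critical curve is
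$$\tau=\frac{\varphi_c}{\sin\varphi_c},\qquad t_c=-2\log\cos\varphi_c-2\varphi_c\tan\frac{\varphi_c}2,\qquad 0<\varphi_c<\frac\pi2 .$$
For a function $f(y)$ write $\langle f\rangle=\int_0^\infty f(\cosh^2\theta)\,d\theta-\tau f(1)$. For $0\le a\le b$ put
$$\sigma(y)=\sqrt{(y+a^2)(y+b^2)},\qquad h(v)=\Big\langle\frac{y}{(y+v)\sigma(y)}\Big\rangle .$$

**Theorem 5.** Let $t\ne t_c$. There is a unique pair $(a,b)$ with $t=2\langle1-y/\sigma\rangle$ such that

- $a=0$ and $h(0)>0$, if $t>t_c$;
- $0<a<b$ and $h(0)=0$, if $t<t_c$.

Put $V(x)=2\operatorname{arcsinh}^2x-2\tau\log(1+x^2)$ and
$$d\nu=\frac{2h(x^2)}{\pi|x|}\sqrt{(x^2-a^2)(b^2-x^2)}\,dx\qquad(a<|x|<b),$$
$$\mathcal I=\int V\,d\nu-\iint\log|x-x'|\,d\nu\,d\nu,\qquad\mathcal J=\frac12\int\log(1+x^2)\,d\nu .$$
Then
$$\widehat Z_{L\times N}\sim C_{L,N}\,e^{-\mathcal I/g^2+\mathcal J/g}\cos\Big(\frac{\arctan b-(-1)^N\arctan a}2\Big)\,\Xi ,$$
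where
$$C_{L,N}=\frac{2^{N(N+L)}(2\pi/g)^{N/2}\,q^{N(N^2-1)/6-LN^2-3NL^2/8}}{\prod_{j<N}(q)_j},$$
$$\Xi=\begin{cases}e^{\zeta'(-1)}\Big(\dfrac g{b^2h(b^2)}\Big)^{1/12},&t>t_c,\\[3mm] e^{2\zeta'(-1)}\Big(\dfrac{g^2}{ab(b^2-a^2)h(a^2)h(b^2)}\Big)^{1/12}\Big(\dfrac{b+a}{b-a}\Big)^{(-1)^N/4},&t<t_c.\end{cases}$$

**Scope.** Theorem 3(c) gives only the leading term of $\log F$. We give no asymptotic formula on the curve $t=t_c$. At fixed temperature we also give none for $N\ll L$ or for $L\ll N\le8\tilde\gamma L\log L+O(L)$.

**Credit for methods.** Lemma 6 is an exact version of the reduction in [DIW]. Identity (5) is in the spirit of discrete loop equations [BGG]. The transition is of Douglas–Kazakov type [DK], and Tracy–Widom crossovers for other discrete Gaussian sums appear in [FMS, BL]. Section 5 uses constrained equilibrium measures [R] and the superposition idea of [BR]. Theorems 1–3 use only classical facts. Theorem 5 uses two general theorems, stated in Section 6.

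Notation introduced inside a proof is local to it.

## 2. Proof of Theorems 1 and 3(d)

Let $M=N+L-1$, $\Lambda=\mathbb Z+M/2$, $\rho_i=\frac{L+1}2-i$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. For $x_1>\dots>x_L$ in $\Lambda$ put
$$W(x)=e^{-g|x|^2}\Delta(x)\prod_{i<j}2\sinh\frac{g(x_i-x_j)}2,\qquad D=\sum_xW(x).$$
Let $\mathbb E$ denote expectation for the probability measure $W/D$. This measure is invariant under $x_i\mapsto-x_{L+1-i}$.

**Lemma 6.** We have $\mathcal A=D/((q)_\infty^LG_L)$ and
$$\frac Z{\mathcal A}=\frac{\mathbb E\,\Pi(x)}{\prod_{j=1}^L(q^{N+j};q)_\infty},\qquad\Pi(x)=\prod_{i=1}^L(q^{M/2+1+x_i};q)_\infty(q^{M/2+1-x_i};q)_\infty. \tag{1}$$

*Proof.* By Cauchy–Binet,
$$\det R=\sum_{k_1>\dots>k_L}\Delta(k)\Delta(q^{-k})\prod_iq^{k_i^2+k_i(\alpha-(L-1)/2)} .$$
Also
$$\Delta(q^{-k})=q^{-\frac{L-1}2\sum k_i}\prod_{i<j}2\sinh\frac{g(k_i-k_j)}2 .$$
Substituting $x_i=k_i-(L-1-\alpha)/2$ gives the first claim.

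At $z=-q^{-N-L/2}$ we have
$$z^iS_n^{(i)}(z)=(-1)^nq^{-n^2-n/2}\sum_k\binom nk_qk^{\underline i}q^{k^2-k(N+(L-1)/2)}.$$
For $0\le k\le M$,
$$\binom{M-j}k_q=\frac{(q)_{M-j}}{(q)_k(q)_{M-k}}\prod_{l=0}^{j-1}(1-q^{M-k-l}).$$
The last product is a polynomial of degree $j$ in $q^{-k}$, with leading coefficient $(-1)^jq^{Mj-\binom j2}$. Hence
$$\det\Big[\binom{M+1-j}{k_i}_q\Big]_{i,j=1}^L=q^{M\binom L2-\binom L3}\Delta(q^{-k})\prod_{i=1}^L\frac{(q)_{N+i-1}}{(q)_{k_i}(q)_{M-k_i}} .$$
Apply Cauchy–Binet to $\widehat Z_{L\times N}$ and put $x_i=k_i-M/2$. The signs cancel, and the power of $q$ in front of the sum is
$$\Big(N+\frac L2+M\Big)\binom L2-\binom L3-\sum_{n=N}^M\Big(n^2+\frac n2\Big)-\frac{LM^2}4=-\frac{5LN^2}4-\frac{L^2N}2 .$$
Finally use $1/(q)_k=(q^{k+1};q)_\infty/(q)_\infty$. The right side vanishes for negative integers $k$, so the sum extends to all $x$. ∎

Write $x=\rho+\lambda$. Then $\lambda$ is nonincreasing, with entries in $\mathbb Z+N/2$. In particular $\lambda_i^2\ge\alpha^2/4$. Put
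$$d_k=\lambda_k-\lambda_{k+1},\qquad\mathcal E=\rho\cdot\lambda=\frac12\sum_{k<L}k(L-k)d_k,\qquad\dim\lambda=\prod_{i<j}\Big(1+\frac{\lambda_i-\lambda_j}{j-i}\Big).$$
Then $W(x)=e^{-g|\lambda|^2-g\mathcal E}\Delta(x)\prod_{i<j}(1-q^{x_i-x_j})$. Since $(1-q^m)/(1-q^n)\le m/n$ for $m\ge n$,
$$W(x)\le W_0\,e^{-g|\lambda|^2-g\mathcal E}(\dim\lambda)^2,\qquad W_0=G_L\prod_{j<L}(q)_j . \tag{2}$$
Equality holds for constant $\lambda$. The constant vectors thus have total weight $W_0\vartheta$, and $\vartheta\ge q^{L\alpha^2/4}$.

**Lemma 7.** If $gL\ge1$ and $0\le\theta<1$, then
$$\sum_{\lambda\text{ nonconstant}}W(x)e^{\theta g\mathcal E}\le4W_0\vartheta\big[(1-e^{-(1-\theta)T})^{-2L^2}-1\big]. \tag{3}$$

*Proof.* Group the $\lambda$ into classes modulo integer multiples of $\mathbf 1=(1,\dots,1)$. Both $\mathcal E$ and $\dim\lambda$ are constant on a class.

The function $c\mapsto|\lambda+c\mathbf 1|^2$ on $\mathbb Z$ has second difference $2L$. It is therefore at least $L\alpha^2/4+Ln(n-1)$ at distance $n$ from a minimiser. So the sum of $e^{-g|\lambda|^2}$ over a class is at most $4\vartheta$.

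A class is determined by two partitions. The partition $\kappa$ has $d_k$ columns of height $k$ for each $k\le L/2$. The partition $\chi$ has $d_k$ columns of height $L-k$ for each $k>L/2$. Then
$$\lambda_i=\text{const}+\kappa_i-\chi_{L+1-i},\qquad g\mathcal E\ge T(|\kappa|+|\chi|).$$
From $1+u+v\le(1+u)(1+v)$ we get $\dim\lambda\le\dim\kappa\,\dim\chi$. Now use (2) and Cauchy's identity $\sum_\kappa(\dim\kappa)^2u^{|\kappa|}=(1-u)^{-L^2}$. ∎

Taking $\theta=0$ proves **Theorem 3(d)**.

The key estimate for Theorem 1 is the following. Put $y_i=e^{gx_i}$ and $[L]=(1-q^L)/(1-q)$.

**Lemma 8.** $\mathbb E\sum_iy_i\le Ce^{gL/2}[L]$, with $C$ absolute.

*Proof.* **Step 1: an exact identity.** For $a\in\mathbb R^L$ define the antisymmetric function
$$J(a)=\sum_{x\in\Lambda^L}\Delta(x)e^{-g|x-a/2|^2}.$$
The bialternant formula for the Schur polynomial $s_\kappa$ gives
$$J(\rho+\kappa)=e^{-g|\rho+\kappa|^2/4}D\;\mathbb E\,s_\kappa(y). \tag{4}$$
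Let $\mathbf e_i$ be the unit vectors. By antisymmetry and degree, $\sum_i\Delta(x+\mathbf e_i)=L\Delta(x)$. Shifting the summation variables gives $\sum_iJ(\rho+2\mathbf e_i)=LJ(\rho)$.

The terms with $i\ge3$ vanish, because two coordinates coincide. Also $J(\rho+2\mathbf e_2)=-J(\rho+\mathbf e_1+\mathbf e_2)$. So (4) gives
$$\mathbb E\,Q=Le^{g\rho_1},\qquad Q=q\,s_{(2)}(y)-s_{(1,1)}(y). \tag{5}$$

Put $z_i=e^{g\lambda_i}$, with $z_j=0$ for $j>L$. Then $Q=\sum_iy_iv_i$, where
$$v_i=qy_i-(1-q)\sum_{i<j\le L}y_j=(1-q)e^{g\rho_i}\sum_{j=i+1}^\infty q^{j-i}(z_i-z_j).$$
The $z_j$ are nonincreasing. Hence $v_i\ge0$, and
$$v_i\ge e^{g\rho_m}(z_i-z_m)\qquad(i<m\le L+1). \tag{6}$$

**Step 2: $gL\le1$.** Taking $m=L+1$ in (6) gives $Q\ge q^L\sum y_i^2$. By (5) and Cauchy–Schwarz, $\mathbb E\sum y_i\le Le^{3/4}$. This suffices, since $[L]\ge L/e$.

**Step 3: $gL\ge1$ and $L\le5$.** By (2),
$$\mathbb E z_1\le e^{g/2}\sum_\lambda(\dim\lambda)^2e^{-g(|\lambda|^2-L\alpha^2/4-\lambda_1+1/2)} .$$
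The bracket in the exponent is nonnegative. So the sum is at most its value at $g=1/5$, which is finite. Now use $\sum y_i\le z_1e^{g\rho_1}[L]$.

**Step 4: $gL\ge1$ and $L\ge6$.** Let $m=\lceil L/4\rceil$. By (6), the indices with $z_i>z_m+1$ contribute at most $e^{-g\rho_m}Q$ to $\sum y_i$. Therefore
$$\mathbb E\sum y_i\le Le^{gL/4}+(1+\mathbb Ez_m)e^{g\rho_1}[L].$$
The first term is $O(e^{gL/2}[L])$, because $[L]\ge(1-e^{-1})/g$. It remains to prove $\mathbb Ez_m\le Ce^{g/2}$.

Let $\bar\lambda$ be the mean of the $\lambda_i$. Summing $W(x-\mathbf 1)=W(x)e^{2gL\bar\lambda-gL}$ over $x$ gives $\mathbb Ee^{2gL\bar\lambda}=e^{gL}$. By Jensen's inequality, $\mathbb Ee^{2g\bar\lambda}\le e^g$. Moreover
$$\lambda_m-\bar\lambda\le\sum_{k\ge m}\frac{L-k}Ld_k\le\frac{8\mathcal E}{L^2}.$$
Since $32/L^2\le1$, Cauchy–Schwarz and Jensen give
$$\mathbb Ez_m\le e^{g/2}\big(\mathbb Ee^{g\mathcal E/2}\big)^{16/L^2}.$$
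By (3) with $\theta=1/2$, the last expectation is at most $e^{CL^2}$. ∎

**Proof of Theorem 1.** If some $|x_i|>M/2$, then $\Pi(x)=0$. In all cases
$$\Pi(x)\ge1-\frac{q^{M/2+1}}{1-q}\sum_i(y_i+y_i^{-1}).$$
The denominator in (1) is at most $1$. So reflection symmetry and Lemma 8 give the lower bound.

If all $|x_i|\le M/2$, then
$$-\log\Pi(x)=\sum_{n\ge1}\frac{q^{n(M/2+1)}}{n(1-q^n)}\sum_i2\cosh(ngx_i).$$
Pair $i$ with $L+1-i$. Using $\cosh u+\cosh v\ge2\cosh\frac{u-v}2$ and $|x_i-x_{L+1-i}|\ge2|\rho_i|$, we get
$$\Pi(x)\le\Pi(\rho)=\prod_{j=1}^L(q^{N/2+j};q)_\infty^2 .$$
Hence $Z/\mathcal A\le\prod_{j=1}^L(q^{N/2+j};q)_\infty\le e^{-\sqrt q\,\eta}$.

Finally, $\sqrt q\,\eta\to0$ implies $\eta\to0$, because $\eta^2\le4\sqrt q\,\eta$ when $q\le1/2$. ∎

## 3. Proof of Theorem 2

For $j\ge0$ let $a_j=j-(L-1)/2$ and
$$\psi_j(u)=\sqrt{g/\pi}\sum_{x\in\Lambda}e^{-g(x-a_j/2)^2+2ux}.$$
Write $\mathrm{Wr}$ for the Wronskian at $u=0$. We have $|\rho|^2=L(L^2-1)/12$. By Lemma 6 and (4), the factor $F$ defined by the first formula of Theorem 2 is
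$$F=\frac{(g/\pi)^{L/2}2^{\binom L2}J(\rho)}{G_L}=\frac{\mathrm{Wr}(\psi_0,\dots,\psi_{L-1})}{G_L}. \tag{7}$$
Poisson summation gives, with $w=\tanh(u/2)$,
$$\psi_j(u)=e^{u^2/g+a_ju}\sum_np^{n^2}e^{\pi in(a_j-M)+2\pi inu/g}=e^{u^2/g+a_ju}\big(\Phi_0(w)+(-1)^{L-1-j}\Phi_1(w)\big).$$
Remove the common factor $e^{u^2/g-(L-1)u/2}\Phi_0$ from the Wronskian. It contributes $\Phi_0(0)^L$.

Identify the span of $1,e^u,\dots,e^{(L-1)u}$ with power series modulo $u^L$. On this space let $\mathsf B$ be multiplication by $\Phi_1/\Phi_0$, and let $\mathsf Se^{ju}=(-1)^{L-1-j}e^{ju}$. The functions $e^{ju}$ have Wronskian $G_L$, so
$$F=\Phi_0(0)^L\det(I+\mathsf{BS}).$$

Now use the basis $f_k=(e^u-1)^k(e^u+1)^{L-1-k}=(e^u+1)^{L-1}w^k$, $0\le k<L$. In it,
$$\mathsf Sf_k=f_{L-1-k},\qquad \mathsf Bf_k=\sum_jc_{j-k}f_j.$$
So $\mathsf{BS}$ has matrix $(c_{j+k-L+1})$. Reversing the order of the basis finishes the proof. ∎

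## 4. Proof of Theorem 3(a) and (b)

Assume $g\le1$. In the unit disc $p<|\xi|<1/p$. Hence $\Phi_1/\Phi_0=p(\xi+\xi^{-1})+O(p^2)$ uniformly there, and $\Phi_0(0)=1+O(p^4)$. Substituting $z=iw$ and using Cauchy's estimate gives
$$c_k=2\operatorname{Re}(\omega i^k)\,b_k+O(p^2),\qquad\sum_kb_kz^k=e^{L_*(2\arctan z-\pi/2)}. \tag{8}$$

Let $\phi(\zeta)=2\arctan e^\zeta-\pi/2=\zeta-\zeta^3/6+O(\zeta^5)$. For $r>0$,
$$b_k=\frac1{2\pi}\int_{-\pi}^\pi e^{L_*\phi(\zeta)-k\zeta}\,d\theta,\qquad\zeta=-r+i\theta .$$
On this contour
$$-\operatorname{Re}\phi=\frac\pi2-\arctan\frac{\cos\theta}{\sinh r}.$$
This is even in $\theta$. At $\theta=0$ it equals $\arctan\sinh r\ge r-r^3/6$. On $[0,\pi]$ its derivative is at least $\sin\theta\,\sinh r/\cosh^2r$.

Put $X_k=\varepsilon(L_*-k)$, and note that $L_*\varepsilon^3=2$. Let $H_{jk}=c_{L-1-j-k}$.

**(a)** For $0\le k<L$ we have $X_k>s$. Taking $r=\varepsilon\sqrt{X_k}$ gives $|b_k|\le e^{-\frac23X_k^{3/2}}$. Also $p^2=e^{-\pi L_*}\le e^{-\frac23s^{3/2}}$. So every entry of $H$ is $O(e^{-\frac23s^{3/2}})$. The claim follows from
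$$|\det(I+H)-1|\le\exp\Big(\sum_{j,k}|H_{jk}|\Big)-1.$$

**(b)** Take $r=\varepsilon$ and $\theta=\varepsilon v$. The integrand is then bounded by $e^{1/3-X_k-cv^2}$, with $c>0$ absolute. If $X_k\to X$, it converges to $e^{X\beta-\beta^3/3}$, where $\beta=-1+iv$. Thus
$$|b_k|\le C\varepsilon e^{-X_k},\qquad b_k/\varepsilon\to\operatorname{Ai}(X).$$
Since $X_k\le L_*$, the error in (8) is $O(\varepsilon^2e^{-X_k})$. Hence
$$|H_{jk}|\le C\varepsilon e^{-s-\varepsilon(j+k)}.$$
By Hadamard's inequality, the $n$-th term of the Fredholm expansion of $\det(I+H)$ is at most $n^{n/2}(Ce^{-s})^n/n!$. This settles the case $s_0=\infty$. For finite $s_0$, the same bounds justify dominated convergence in the expansion.

Write $j=2m+\iota$ and $k=2n+\iota'$ with $\iota,\iota'\in\{0,1\}$. If $\varepsilon j\to x$ and $\varepsilon k\to y$, then (8) gives
$$\frac{(-1)^{m+n}H_{jk}}{2\varepsilon}\to\delta_{\iota\iota'}(-1)^{N+\iota}\operatorname{Ai}(s_0+x+y).$$
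The signs $(-1)^{m+n}$ do not affect principal minors, and each parity class has mesh $2\varepsilon$. So
$$F\to\det(I+A)\det(I-A)=\det(I-A^2),$$
where $A$ has kernel $\operatorname{Ai}(s_0+x+y)$ on $L^2(0,\infty)$. The operator $A^2$ is the Airy-kernel operator on $(s_0,\infty)$, translated to the origin. The limit is therefore $F_{\rm TW}(s_0)$. ∎

## 5. Proof of Theorem 3(c) and Corollary 4

### A log-gas of half the size

Put $z=e^{2u}$. Shifting the summation variable gives
$$\psi_{j+2}=z\psi_j,\qquad \psi_j(u+g)=e^{g(a_j+1)}z\,\psi_j(u).$$
So $f=\psi_1/\psi_0$ is a meromorphic function of $z\ne0$, and $f(e^{2g}z)=e^gf(z)$.

By the triple product identity, the zeros of $\psi_0$ are simple. They lie at $z=-e^{2g\ell}$, where $\ell$ runs over a translate $\Lambda'$ of $\mathbb Z$. On the circles $|z|=e^{g(2\ell+1)}$ we have $f=O(|z|^{1/2})$. The residue theorem for $f(\zeta)/(\zeta(\zeta-z))$ on growing annuli then gives
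$$f(z)=\kappa\sum_{\ell\in\Lambda'}\frac{e^{g\ell}z}{z+e^{2g\ell}}$$
for a constant $\kappa$. Since $\psi_j(0)=1+O(p)$, setting $z=1$ shows that $\kappa>0$ and $\kappa\asymp g$.

For $k\ge1$, the $k$-th Taylor coefficient of $f$ at $z=1$ is
$$\hat f_k=(-1)^{k-1}\kappa\sum_\ell e^{3g\ell}t_\ell^{k+1},\qquad t_\ell=\frac{1-\tanh g\ell}2 .$$

Let $r=\lfloor L/2\rfloor$ and $n=L-r$. In (7), factor out $\psi_0$ and change the variable from $u$ to $z$. Triangular operations replace the remaining functions by $(z-1)^i$ for $i<n$ and $(z-1)^jf$ for $j<r$. Hence
$$F=\psi_0(0)^L2^{\binom L2}\big|\det(\hat f_{n+i-j})_{i,j=0}^{r-1}\big| .$$
Reversing the columns and applying Cauchy–Binet gives
$$F=\psi_0(0)^L2^{\binom L2-r(r-1)}\mathcal H,\qquad\mathcal H=\sum_{\ell_1<\dots<\ell_r}\Delta(\tanh g\ell)^2\prod_im_{\ell_i}, \tag{9}$$
where $m_\ell=\kappa e^{3g\ell}t_\ell^{n-r+2}$. These weights satisfy
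$$\kappa(2\cosh g\ell)^{-3}\le m_\ell\le\kappa(2\cosh g\ell)^{-1}.$$

### The equilibrium measure

Write $I(\mu)=-\iint\log|x-y|\,d\mu\,d\mu$ and $k=k(\tau)$. The set $E_\tau=\{k\le|x|\le1\}$ has capacity $\frac12\sqrt{1-k^2}$. Its equilibrium measure is
$$d\omega_\tau=\frac{|x|\,dx}{\pi\sqrt{(x^2-k^2)(1-x^2)}} .$$
Put $\mu_T=\int_0^T\omega_\tau\,d\tau$.

With $\beta_j=4^{-j}\binom{2j}j$, we have $K(k)=\frac\pi2\sum\beta_j^2k^{2j}$. For $j\ge1$ and $x>0$,
$$\int_0^x\frac{d(k^{2j})}{\sqrt{x^2-k^2}}=\frac{x^{2j-1}}{\beta_j}.$$
So the density of $\mu_\infty$ at $x\in(0,1)$ is
$$\frac x{\pi\sqrt{1-x^2}}\Big(\frac\pi{2x}+\int_0^x\frac{dK(k)}{\sqrt{x^2-k^2}}\Big)=\frac{\sum_j\beta_jx^{2j}}{2\sqrt{1-x^2}}=\frac1{2(1-x^2)} .$$

We claim that $\mu_T$ minimises $I$ among measures $\mu$ of mass $T$ on $[-1,1]$ with $\mu\le\mu_\infty$ on $(-1,1)$.

The potential $U(x)=-\int\log|x-y|\,d\mu_T(y)$ attains its maximum at every point of $E_T$, because the potential of each $\omega_\tau$ with $\tau\le T$ does. Off $E_T$ we have $\mu_T=\mu_\infty\ge\mu$. Therefore $\int U\,d(\mu-\mu_T)\ge0$. If $I(\mu)<\infty$, then $I(\mu-\mu_T)\ge0$, and the claim follows.

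For $\tau\le\tau'$, the mutual energy of $\omega_\tau$ and $\omega_{\tau'}$ is $-\log\operatorname{cap}E_\tau$. Thus
$$I(\mu_T)=T^2\log2-\int_0^T(T-\tau)\log(1-k(\tau)^2)\,d\tau . \tag{10}$$
By (9) and (10), part (c) follows once we show $g^2\log\mathcal H\to-4I(\mu_{T_0})$.

### Upper bound

Since $\sum m_\ell=O(1)$, we have $\mathcal H\le C^r\sup\Delta^2$. Take configurations within a factor $2$ of the supremum. Any weak limit $\mu$ of $\frac g2\sum_i\delta_{\tanh g\ell_i}$ has mass $T_0$ and satisfies $\mu\le\mu_\infty$ on $(-1,1)$. Truncating the logarithmic kernel gives, along the corresponding subsequence,
$$\limsup\frac{g^2}4\log\Delta^2\le-I(\mu)\le-I(\mu_{T_0}).$$

### Lower bound

Fix $T'>T_0$. Let $x_1<\dots<x_r$ cut $\mu_{T'}$ into $r+1$ parts of equal mass. For $j\le k$, the number $\log(x_{k+1}-x_j)$ is at least the $\mu_{T'}\otimes\mu_{T'}$-average of $\log|x-y|$ over $[x_j,x_{j+1}]\times[x_k,x_{k+1}]$. The kernel is integrable, so summing gives
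$$\liminf r^{-2}\log\Delta(x)^2\ge-I(\mu_{T'})/T'^2 .$$

Write $x_j=\tanh gu_j$. Eventually $T'/(r+1)\ge g/2$. Since $\mu_{T'}\le\mu_\infty$, this gives $u_{j+1}-u_j\ge1$. Round $u_j$ down to $\ell_j\in\Lambda'$. Then $\ell_k-\ell_j\ge\lfloor u_k-u_j\rfloor\ge k-j$ for $j<k$.

Use $\tanh u-\tanh v=\sinh(u-v)/(\cosh u\cosh v)$ and the fact that $e^{-u}\sinh u/u$ decreases. They give
$$\frac{\tanh g\ell_k-\tanh g\ell_j}{x_k-x_j}\ge e^{-3g}\frac{k-j}{k-j+1}.$$
So rounding lowers $\log\Delta^2$ by at most $O(r\log r)$.

The density of $\mu_{T'}$ is $O((1-x^2)^{-1/2})$. Hence $\cosh g\ell_j=O(r)$ and $m_{\ell_j}\ge cr^{-4}$. Keep this single term of $\mathcal H$, and then let $T'\downarrow T_0$. This proves Theorem 3(c). ∎

### Proof of Corollary 4

Part (i) follows from Theorems 1 and 3(d).

In (ii) we have $\eta\asymp L^2e^{-N/(4\tilde\gamma L)}$. Apply Theorems 1, 2 and 3(b), together with the modular transformation
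$$(q)_\infty=\sqrt{2\pi/g}\;e^{g/24-\pi^2/(6g)}(p^4;p^4)_\infty .$$

For (iii), formula (7) shows that $F$ is holomorphic in $\operatorname{Re}g>0$ and has the same zeros as $\det R$. Let $g=4T/L$, with $T$ in a small complex disc centred at $\pi/2$. We have
$$|\Delta(x)|\le L^{\binom L2}e^{\sum|x_i|},\qquad G_L\ge L^{\binom L2}e^{-L^2}.$$
So (7) gives $|F|\le e^{CL^2}$ on the disc.

Suppose $F$ has no zero in the disc for infinitely many $L$. The functions $L^{-2}\log|F|$ are then harmonic and uniformly bounded above. By Theorem 3(c) they converge at real points. By Harnack's inequality, a subsequence converges to a harmonic function. Its restriction to the real diameter is real analytic. But by (c) this restriction is zero for $T\le\pi/2$ and negative for $T>\pi/2$, a contradiction. ∎

## 6. Proof of Theorem 5

### Two published results

Let $\mathsf V$ be real analytic on $\mathbb R$, with $\mathsf V(x)/\log|x|\to\infty$ as $|x|\to\infty$. Let $\mu=\psi\,dx$ be the probability measure minimising $I(\mu)+\int\mathsf V\,d\mu$, and let $I_{\mathsf V}$ be the minimum. Write its support as $\bigcup_{j=1}^k[a_j,b_j]$.

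Assume $\mathsf V$ is regular. This means that $\psi$ is positive inside the support, $\psi$ vanishes like a square root at the endpoints, and the Euler–Lagrange inequality is strict off the support. At an endpoint $e$ put $\tilde\psi(e)=\lim_{x\to e}\pi\psi(x)|x-e|^{-1/2}$. Let $H_N$ and $\pi_N$ be the Hankel determinant and the monic orthogonal polynomial of the weight $e^{-N\mathsf V}$.

**(A)** [CFWW, §1.2 and Theorem 1.1]. The case $k=1$ is due to Berestycki–Webb–Wong and Charlier, and the case $k=2$ to Claeys–Grava–McLaughlin.
$$H_N\sim(2\pi)^Ne^{-N^2I_{\mathsf V}}\Big(\frac{2^{1/4}e^{\zeta'(-1)}}{N^{1/12}}\Big)^k\,\frac{\theta(N\Omega)}{\theta(0)}\prod_e\tilde\psi(e)^{-1/24}\left(\frac{\prod_{l<j}(a_j-a_l)(b_j-b_l)}{\prod_{l,j}|b_j-a_l|}\right)^{1/8}.$$
For $k=1$ the theta quotient is absent. For $k=2$, $\Omega=\mu([a_2,b_2])$, and $\theta$ is Jacobi's $\vartheta_3$ with period $1$ and squared modulus $\frac{(a_2-b_1)(b_2-a_1)}{(b_2-b_1)(a_2-a_1)}$.

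**(B)** [DKMVZ]. For $z\notin\mathbb R$,
$$\pi_N(z)=e^{N\int\log(z-x)\,d\mu(x)}\big(\mathsf M_{11}(z)+o(1)\big).$$
Here $\mathsf M$ is the unique $2\times2$ matrix function with the following properties (for $k\le2$):

- It is analytic off $[a_1,b_k]$ and tends to the identity at infinity.
- It has at most inverse fourth-root singularities at the endpoints.
- On the support, $\mathsf M_+=\mathsf M_-\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.
- On the gap, $\mathsf M_+=\mathsf M_-\operatorname{diag}(e^{-2\pi iN\Omega},e^{2\pi iN\Omega})$.

### Reduction to a weight on the real line

By Christoffel's formula, $\widehat Z_{L\times N}$ is the mean of $\prod_i(z_i+q^{-N-L/2})^L$ for the density proportional to $\Delta(z)^2\prod_ie^{-\log^2z_i/(2g)}$ on $(0,\infty)^N$; see [T, SS]. Substitute $z_i=q^{-N-L/2}e^{2u_i}$ and evaluate the Gaussian normalisation by Andréief's identity. This gives
$$\widehat Z_{L\times N}=\frac{C_{L,N}}{(2\pi)^NN!}\int_{\mathbb R^N}\prod_{i<j}\sinh^2(u_i-u_j)\prod_i\cosh^Lu_i\;e^{-2u_i^2/g}\,du_i .$$

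Put $x=\sinh u$ and $c=\cosh u$. The one-particle measure becomes $e^{-N\mathsf V(x)}dx$ with $\mathsf V=V/t$. Since $\sinh(u_i-u_j)=x_ic_j-x_jc_i$, the integral divided by $N!$ is the Gram determinant of the functions $x^kc^{N-1-k}$, $0\le k<N$.

Using $c^2=1+x^2$, unitriangular operations replace these functions by $x^k$ for $k\equiv N-1$ and by $cx^k$ for $k\equiv N\pmod2$. The weight is even, so the Gram matrix splits into two parity blocks.

The first block is the same as in $H_N$. The second carries the extra weight $1+x^2$. By Heine's formula in the variable $x^2$, this multiplies its determinant by $|\pi_N(i)|$. Therefore
$$\widehat Z_{L\times N}=C_{L,N}(2\pi)^{-N}H_N\,|\pi_N(i)|. \tag{11}$$

### Existence of the endpoints

We have $\sigma(1)h(0)=\Gamma(a,b)-\tau$, where
$$\Gamma(a,b)=\int_0^\infty\frac{\sigma(1)}{\sigma(\cosh^2\theta)}\,d\theta$$
is continuous and strictly increasing in each variable. For $a=0$ and $b=\tan\varphi$, direct integration gives
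$$\Gamma=\frac\varphi{\sin\varphi},\qquad2\langle1-y/\sigma\rangle=-2\log\cos\varphi-2\tau(1-\cos\varphi).$$

Suppose $t>t_c$, and put $\varphi_c=0$ if $\tau\le1$. On $(\varphi_c,\pi/2)$ the last expression runs from $t_c$ to $\infty$, and $h(0)>0$. This gives the required pair.

Suppose $t<t_c$, so that $\tau>1$. Since $\Gamma(\sinh u,\sinh u)=u\coth u$, the equation $\Gamma=\tau$ defines a continuous decreasing curve $a(b)$ that starts on the diagonal. The curve ends at $(0,\tan\varphi_c)$ if $\tau<\pi/2$, and runs to $b=\infty$ otherwise. On it $\langle1/\sigma\rangle=0$, so
$$2\langle1-y/\sigma\rangle=2\int_0^\infty\Big(1-\frac{y-1+\sigma(1)}{\sigma(y)}\Big)d\theta,\qquad y=\cosh^2\theta .$$
The integrand is nonnegative because $\sigma'\ge1$, and it vanishes when $a=b$. If $b\to\infty$, the integral tends to infinity by Fatou's lemma. So the expression takes every value in $(0,t_c)$ along the curve.

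### The equilibrium measure is $\nu/t$, and it is regular

From $\int_0^\infty(\cosh^2\theta+\sinh^2u)^{-1}d\theta=u/(\sinh u\cosh u)$ we get $V'(x)=4x\langle(y+x^2)^{-1}\rangle$.

Let $Y(v)=\sqrt{(v-a^2)(v-b^2)}$, with the branch $Y(v)\sim v$ at infinity. Then $Y(-y)=-\sigma(y)$. Define
$$\mathcal G(x)=\frac{V'(x)}2-\frac{2Y(x^2)h(x^2)}x=2x\Big\langle\frac{Y(x^2)-Y(-y)}{(x^2+y)\,\sigma(y)}\Big\rangle-\frac{2h(0)Y(x^2)}x .$$
The difference quotient $(Y(v)-Y(v'))/(v-v')$ is jointly analytic off $[a^2,b^2]$, including at infinity. Also $a\,h(0)=0$. So $\mathcal G$ is analytic off $\operatorname{supp}\nu$, and expansion at infinity gives
$$\mathcal G(x)\sim\frac{2\langle1-y/\sigma\rangle}{x}=\frac tx.$$
Its jump identifies $\mathcal G$ as the Cauchy transform of $\nu$. Hence $\nu$ has mass $t$, and $\mathcal G_++\mathcal G_-=V'$ on the support.

For $v>0$,
$$(1+v)h(v)-h(0)=\int_0^\infty\frac{v(y-1)}{(y+v)\sigma(y)}\,d\theta>0,\qquad y=\cosh^2\theta.$$
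So $\nu$ has positive density with square-root edges.

Off the support, the effective potential has derivative $V'-2\mathcal G=4Y(x^2)h(x^2)/x$. This is positive for $x>b$ and negative for $0<x<a$. By evenness, the Euler–Lagrange conditions hold, strictly off the support. Thus $\mu=\nu/t$ and $\mathsf V$ is regular. Uniqueness of $\mu$ gives uniqueness of $(a,b)$.

### Conclusion

We have $N^2I_{\mathsf V}=\mathcal I/g^2$ and $N\int\log|i-x|\,d\mu=\mathcal J/g$.

In the one-cut case, $\tilde\psi(\pm b)=2\sqrt{2b}\,h(b^2)/t$. In the two-cut case $\Omega=1/2$, and
$$\tilde\psi(a)\tilde\psi(b)=\frac{8(b^2-a^2)h(a^2)h(b^2)}{t^2\sqrt{ab}},\qquad\frac{\theta(1/2)}{\theta(0)}=\Big(\frac{b-a}{b+a}\Big)^{1/2}.$$
In both cases (A) becomes $H_N\sim(2\pi)^Ne^{-\mathcal I/g^2}\,\Xi$.

For (B), put
$$\beta(z)=\Big(\frac{z-b}{z+b}\Big)^{1/4}\Big(\frac{z+a}{z-a}\Big)^{(-1)^N/4}.$$
Then $\beta_+=i\beta_-$ on the support and $\beta_+=(-1)^N\beta_-$ on the gap. So
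$$\mathsf M=\frac12\begin{pmatrix}\beta+\beta^{-1}&-i(\beta-\beta^{-1})\\ i(\beta-\beta^{-1})&\beta+\beta^{-1}\end{pmatrix},\qquad\mathsf M_{11}(i)=\cos\frac{\arctan b-(-1)^N\arctan a}2>0 .$$
Substituting into (11) proves Theorem 5. ∎

## References

- [AS] D. Anninos, G. A. Silva, *Solvable quantum Grassmann matrices*, arXiv:1612.03795.
- [BL] J. Baik, Z. Liu, *Discrete Toeplitz/Hankel determinants and the width of nonintersecting processes*, IMRN (2014).
- [BGG] A. Borodin, V. Gorin, A. Guionnet, *Gaussian asymptotics of discrete β-ensembles*, Publ. Math. IHÉS 125 (2017).
- [BR] V. S. Buyarov, E. A. Rakhmanov, *Families of equilibrium measures in an external field on the real axis*, Sb. Math. 190 (1999).
- [CFWW] C. Charlier, B. Fahs, C. Webb, M. D. Wong, *Asymptotics of Hankel determinants with a multi-cut regular potential and Fisher–Hartwig singularities*, arXiv:2111.08395.
- [DIW] D. Dai, M. E. H. Ismail, X.-S. Wang, *Asymptotics of partition functions in a fermionic matrix model and of related q-polynomials*, arXiv:1808.01193.
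- [DKMVZ] P. Deift, T. Kriecherbauer, K. T-R McLaughlin, S. Venakides, X. Zhou, *Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory*, Comm. Pure Appl. Math. 52 (1999), 1335–1425.
- [DK] M. R. Douglas, V. A. Kazakov, *Large N phase transition in continuum QCD₂*, Phys. Lett. B 319 (1993).
- [FMS] P. J. Forrester, S. N. Majumdar, G. Schehr, *Non-intersecting Brownian walkers and Yang–Mills theory on the sphere*, Nucl. Phys. B 844 (2011).
- [GT] D. García-García, M. Tierz, *Matrix models for classical groups and Toeplitz±Hankel minors with applications to Chern–Simons theory and fermionic models*, arXiv:1901.08922.
- [R] E. A. Rakhmanov, *Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable*, Sb. Math. 187 (1996).
- [SS] M. N. Sempé, G. A. Silva, *Fermionic matrix models and bosonization*, arXiv:2112.14270.
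- [T] M. Tierz, *Polynomial solution of quantum Grassmann matrices*, arXiv:1703.02454.
- [Z] R. Zhang, *Scaled asymptotics for some q-series*, arXiv:math/0703030.
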